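\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Acc}{\mathcal{A}}
\newcommand{\Cantor}{\mathcal{C}}

\begin{document}

\title{The Borel class of the accessible points of planar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 54H05. Secondary 54F15, 30C35.}

\begin{abstract}
Mazurkiewicz proved in 1936 that the accessible points of a closed subset of the plane form a Borel set. We determine the class of this set. It is always a difference of two $F_{\sigma\delta}$ sets, and the points accessible from a single domain form an $F_{\sigma\delta}$ set. Both bounds are exact: every subset of the Cantor set in the respective class is the trace of a set of accessible points.
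\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the descriptive complexity of the part of the boundary of an open set that can be reached from inside. Recall that a set is $F_{\sigma\delta}$ if it is a countable intersection of $F_\sigma$ sets, and $G_{\delta\sigma}$ if its complement is $F_{\sigma\delta}$. The $F_{\sigma\delta}$ sets include all $F_\sigma$ and all $G_\delta$ sets, and they are closed under finite unions and countable intersections. A set is analytic if it is a continuous image of a Polish space. By a domain we mean a nonempty connected open set.

Urysohn \cite{Urysohn} showed that the points of a closed set $F\subset\R^n$ that are accessible from $\R^n\setminus F$ form an analytic set, and that in $\R^3$ this set need not be Borel. If access is allowed only along straight segments, a non-Borel example exists already in the plane (Nikodym \cite{Nikodym}). For access along arbitrary paths the plane is different: Mazurkiewicz \cite{Mazurkiewicz} proved that the accessible points of a closed planar set always form a Borel set.

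There is a similar contrast for path components. They can be non-Borel for compact subsets of $\R^3$ (Kunen and Starbird \cite{KS}), but they are Borel for $G_\delta$ subsets of the plane (Becker and Pol \cite{BP}). See \cite{HUV} and the references there for recent work in this direction.

The usual proof of Mazurkiewicz's theorem goes as follows. The accessible points are a continuous image of a Polish space, whose elements are the different ways of approaching the boundary. By Moore's triod theorem \cite{Moore}, all but countably many points have at most two preimages. Lusin's theorem on countable-to-one maps then shows that the image is Borel. This argument says nothing about the Borel class, because every Borel set is an injective continuous image of a Polish space \cite[Theorem 13.7]{Kechris}. To the best of our knowledge, it has remained open which Borel classes occur, and even whether they are bounded.

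We answer both questions. Let us first fix the terminology.

\begin{definition}[Accessible points]\label{def:accessible}
Let $\Omega\subset\R^2$ be open. A point $x\in\partial\Omega$ is \emph{accessible} from $\Omega$ if there is a continuous $\gamma\colon[0,1)\to\Omega$ with $\gamma(t)\to x$ as $t\to1$.
\end{definition}

We write $\Acc(\Omega)$ for the set of these points. The accessible points of a closed set $F$ are the points of $\Acc(\R^2\setminus F)$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be open.
\begin{enumerate}[\rm(i)]
\item If $\Omega$ is connected, or more generally if the diameters of its components are bounded away from zero, then $\Acc(\Omega)$ is an $F_{\sigma\delta}$ set.
\item In all cases, $\Acc(\Omega)$ is a difference of two $F_{\sigma\delta}$ sets.
\end{enumerate}
\end{theorem}

The proof uses neither Mazurkiewicz's theorem nor the theory of analytic sets. In Section \ref{sec:sharpness} we show that neither statement can be improved. Let $\Cantor\subset[0,1]\times\{0\}$ be the middle-thirds Cantor set.

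\begin{theorem}\label{thm:sharp}
Let $S,S'\subset\Cantor$ be $F_{\sigma\delta}$ sets.
\begin{enumerate}[\rm(i)]
\item There is a bounded simply connected domain $\Omega$ with $\Acc(\Omega)\cap\Cantor=S$.
\item There is a continuum $F\supset\Cantor$ with $\Acc(\R^2\setminus F)\cap\Cantor=S\setminus S'$.
\end{enumerate}
\end{theorem}

Together the two theorems characterize the traces on $\Cantor$ of sets of accessible points. In particular, there is a planar continuum whose set of accessible points is neither $F_{\sigma\delta}$ nor $G_{\delta\sigma}$; see \cite[Section 22.E]{Kechris} for the difference classes. If $f$ maps the unit disk conformally onto $\Omega$, then $\Acc(\Omega)$ is the set of finite radial limits of $f$ \cite[Chapter 2]{Pommerenke}. Hence the finite radial limit values of a univalent function always form an $F_{\sigma\delta}$ set, which need not be $G_{\delta\sigma}$.

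\section{Equivalent descriptions of accessible points}\label{sec:equivalence}

Here we recall how accessibility is expressed through the Mazurkiewicz distance; see for instance \cite{BBS}. For an open set $\Omega\subset\R^2$ and $z,w\in\Omega$, put
\[
\rho(z,w)=\inf\{\diam\gamma:\gamma\text{ is a path in }\Omega\text{ from }z\text{ to }w\}.
\]
This is a metric, if we allow the value $\infty$ for points in different components. We have $|z-w|\le\rho(z,w)$, with equality when the segment $[z,w]$ lies in $\Omega$. Let $\widehat\Omega$ be the completion of $(\Omega,\rho)$. The inclusion of $\Omega$ in the plane extends to a $1$-Lipschitz map
\[
\pi\colon\widehat\Omega\to\overline\Omega .
\]
We write $\rho(X,Y)$ for the distance between two subsets of $\widehat\Omega$, with the value $\infty$ if one of them is empty. Closures, boundaries, disks and $\diam$ always refer to the Euclidean metric.

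\begin{lemma}\label{lma:equivalence}
For every $y\in\widehat\Omega$ there is a path $\gamma\colon[0,1)\to\Omega$ with $\rho(\gamma(t),y)\to0$ as $t\to1$. Moreover, for $x\in\partial\Omega$ the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $x\in\Acc(\Omega)$;
\item there is a $\rho$-totally bounded sequence $(z_j)$ in $\Omega$ with $|z_j-x|\to0$;
\item $x\in\pi(\widehat\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $y$, choose $z_j\in\Omega$ with $\rho(z_j,y)<2^{-j-1}$. Join $z_j$ to $z_{j+1}$ by a path in $\Omega$ of diameter less than $2^{-j}$. The concatenation of these paths tends to $y$ in $\widehat\Omega$, and therefore to $\pi(y)$ in the plane. This proves the first statement, and also that (3) implies (1).

If a path $\gamma$ in $\Omega$ tends to $x$, the diameters of its tails tend to zero. Thus $\gamma(1-1/j)$ is a $\rho$-Cauchy sequence, and (1) implies (2). Finally, a sequence as in (2) has a subsequence converging to some $y\in\widehat\Omega$, and then $\pi(y)=x$.
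\end{proof}

A \emph{cell} is a component of $\Omega\cap B$, where $B$ is an open disk with rational center and radius. There are countably many cells. Each cell is a domain, and its $\rho$-diameter is at most its Euclidean diameter.

We will use the following observation several times. Suppose that a path in $\Omega$ tends to $x$. Then every rational disk containing $x$ determines a cell $V$ that contains a tail of the path, and $x\in\overline V$. Smaller disks determine smaller cells. If the path tends to $y$ in $\widehat\Omega$, then $\rho(V,\{y\})=0$.

\section{Upper bound for the Borel class of the set of accessible points}\label{sec:upper}

This section contains the proof of Theorem \ref{thm:main}. An accessible point lies in the closures of arbitrarily small cells, which is an $F_{\sigma\delta}$ condition. To recover accessibility from Lemma \ref{lma:equivalence}, we must be able to choose these cells in a $\rho$-totally bounded way. We show that, at every scale and outside a countable set, a point lying in the closures of two distant cells belongs to one of countably many closed sets that can be approached from only two small regions of $\widehat\Omega$. The use of closed covers that force convergence is in the spirit of Sierpi\'nski's description of $F_{\sigma\delta}$ sets \cite{Sierpinski}.

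Planarity enters only through the next lemma. It is a variant of the classical fact that three disjoint domains have at most two common accessible points. The difference is that accessibility is required from only one of the domains.

Let $U,V,W\subset\R^2$ be pairwise disjoint domains. We call a point $x$ \emph{exceptional for $(U,V,W)$} if
\begin{enumerate}[(E1)]
\item $x\in\partial U\cap\Acc(V)$, and
\item there are continua of arbitrarily small diameter that contain $x$, meet $\Acc(W)$, and are disjoint from $U$.
\end{enumerate}

\begin{lemma}\label{lma:three}
At most three points are exceptional for $(U,V,W)$.
\end{lemma}

\begin{proof}
Suppose that $p_1,\dots,p_4$ are distinct exceptional points. Choose compact paths $\gamma_i$ that end at $p_i$ and otherwise lie in $V$. After passing to tails, they are pairwise disjoint.

Fix a closed disk $D\subset V$. Since $V$ is a domain, there is a homeomorphism of the plane that is the identity outside a compact subset of $V$ and moves the four initial points into $D$. Replace each $\gamma_i$ by its image under this homeomorphism, and keep only the part after its last visit to $D$. The paths are still pairwise disjoint, and $\gamma_i$ now meets $D$ only at its initial point $q_i\in\partial D$. We number the points so that $q_1,\dots,q_4$ are in cyclic order.

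For $i=1,3$, use (E2) to find a continuum $K_i$ that is disjoint from $U$ and contains $p_i$ and a point $x_i\in\Acc(W)$. We take $K_i$ so small that it misses $D\cup\gamma_2\cup\gamma_4$. Let $\alpha$ be a path from $x_1$ to $x_3$ that lies in $W$ except for its endpoints. Then
\[
X=\gamma_1\cup K_1\cup\alpha\cup K_3\cup\gamma_3
\]
is a continuum containing $q_1$ and $q_3$. The open sets $U$ and $W$ are disjoint from $\overline V$, which contains $D$ and all the $\gamma_i$. It follows that $X$ is disjoint from $U$, from $\inte D$, and from $\gamma_2\cup\gamma_4$.

Next choose open disks around $p_2$ and $p_4$ that miss $X\cup D$. Both meet $U$, by (E1). Hence there is a path $\beta$ from $p_2$ to $p_4$ in the union of $U$ and these two disks. The path $\gamma_2\cup\beta\cup\gamma_4$ is disjoint from $X$ and meets $D$ only at $q_2$ and $q_4$. It therefore contains a crosscut of the exterior of $D$ from $q_2$ to $q_4$. By the Jordan curve theorem, this crosscut separates $q_1$ from $q_3$ in $\R^2\setminus\inte D$. This contradicts the connectedness of $X$.
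\end{proof}

Let $\varepsilon>0$. We call a cell $V$ \emph{$\varepsilon$-good} if $\pi^{-1}(\overline V)$ can be covered by two sets of $\rho$-diameter at most $9\varepsilon$. Define the $F_\sigma$ sets
\begin{align*}
P_\varepsilon&=\bigcup\{\overline V: V\text{ is an $\varepsilon$-good cell}\},\\
D_\varepsilon&=\bigcup\{\overline U\cap\overline{U'}: U,U'\text{ are cells of diameter less than }\varepsilon,\ \rho(U,U')>\varepsilon\}.
\end{align*}

\begin{lemma}\label{lma:good}
Suppose that every component of $\Omega$ has diameter greater than $4\varepsilon$. Then the set $(\Acc(\Omega)\cap D_\varepsilon)\setminus P_\varepsilon$ is countable.
\end{lemma}

\begin{proof}
For disjoint cells $U$ and $V$, let $W(U,V)$ be the unbounded component of $\R^2\setminus(\overline U\cup\overline V)$. By Lemma \ref{lma:three}, only countably many points are exceptional for some triple $(U,V,W(U,V))$. Let $x\in\Acc(\Omega)\cap D_\varepsilon$ be none of these points. We show that $x\in P_\varepsilon$.

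Let $U,U'$ be cells as in the definition of $D_\varepsilon$, with $x\in\overline U\cap\overline{U'}$. Fix a path in $\Omega$ tending to $x$. Take a rational disk of diameter less than $\varepsilon$ containing $x$, and let $V$ be its cell that contains a tail of the path. Since $\rho(U,U')>\varepsilon$, the cell $V$ cannot meet both $U$ and $U'$. We may assume that $U\cap V=\emptyset$, and we put $W=W(U,V)$. Note that
\begin{equation}\label{eq:small}
\overline U\cup\overline V\subset\overline B(x,\varepsilon),\qquad\text{and hence}\qquad \R^2\setminus\overline B(x,\varepsilon)\subset W.
\end{equation}

The point $x$ satisfies (E1) for $(U,V,W)$, so (E2) fails. There are arbitrarily small cells $V'\subset V$ containing a tail of our path. Their closures are continua that contain $x$ and are disjoint from $U$. Thus one of these cells satisfies
\begin{equation}\label{eq:miss}
\overline{V'}\cap\Acc(W)=\emptyset.
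\end{equation}
It remains to check that $V'$ is $\varepsilon$-good.

Let $y\in\pi^{-1}(\overline{V'})$, and let $\gamma\colon[0,1)\to\Omega$ tend to $y$ as in Lemma \ref{lma:equivalence}. The component of $\Omega$ containing $\gamma$ is not contained in $\overline B(x,2\varepsilon)$. We may therefore extend $\gamma$ backwards so that it starts outside this disk, and then cut it at its last visit to the boundary circle. In this way we arrange that
\[
\gamma(0)\in\partial B(x,2\varepsilon)\subset W
\qquad\text{and}\qquad
\gamma([0,1))\subset\overline B(x,2\varepsilon),
\]
where we used \eqref{eq:small}. If $\gamma$ missed $\overline U\cup\overline V$, it would stay in $W$. Its limit $\pi(y)$ would then belong to $\overline{V'}\cap\Acc(W)$, contrary to \eqref{eq:miss}.

So $\gamma$ contains a point $z\in\Omega\cap(\overline U\cup\overline V)$. Near $z$ the metric $\rho$ agrees with the Euclidean metric, so $z$ has $\rho$-distance zero from $U\cup V$. Also $\rho(z,y)\le\diam\gamma\le4\varepsilon$. We conclude that $\pi^{-1}(\overline{V'})$ is covered by the closed $4\varepsilon$-neighborhoods of $U$ and $V$ in $\widehat\Omega$. Each of them has $\rho$-diameter at most $9\varepsilon$.
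\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Choose a decreasing sequence $\varepsilon_k\to0$ such that every component of $\Omega$ has diameter greater than $4\varepsilon_1$. For a finite, possibly empty, family $\mathcal F$ of cells, put
\[
K(\mathcal F)=\bigcap_{V\in\mathcal F}\overline V,\qquad K(\emptyset)=\R^2.
\]
Let $M(\mathcal F,k)$ be the union of the closures of all cells $U$ with
\[
\diam U<\varepsilon_k\qquad\text{and}\qquad\rho\big(U,\pi^{-1}(K(\mathcal F))\big)=0.
\]
Define
\begin{equation}\label{eq:formula}
A^*=\partial\Omega\ \cap\ \bigcap_k\big((\R^2\setminus D_{\varepsilon_k})\cup P_{\varepsilon_k}\big)\ \cap\ \bigcap_{\mathcal F,k}\big((\R^2\setminus K(\mathcal F))\cup M(\mathcal F,k)\big).
\end{equation}
This is a countable intersection of sets, each of which is the union of a $G_\delta$ set and an $F_\sigma$ set. Hence $A^*$ is $F_{\sigma\delta}$. We compare it with $\Acc(\Omega)$ in two claims.

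\medskip
\noindent\textsc{Claim 1}: $\Acc(\Omega)\setminus A^*$ is countable.

By Lemma \ref{lma:good}, the intersection over $k$ in \eqref{eq:formula} omits only countably many points of $\Acc(\Omega)$. We check that the last intersection omits none. Let $x\in\Acc(\Omega)\cap K(\mathcal F)$, and write $x=\pi(y)$. By the observation at the end of Section \ref{sec:equivalence}, there is a cell $U$ with $\diam U<\varepsilon_k$, $x\in\overline U$ and $\rho(U,\{y\})=0$. Since $y\in\pi^{-1}(K(\mathcal F))$, we get $x\in M(\mathcal F,k)$.

\medskip
\noindent\textsc{Claim 2}: $A^*\subset\Acc(\Omega)$.

Let $x\in A^*$. Taking $\mathcal F=\emptyset$ in \eqref{eq:formula}, we see that $x$ lies in the closures of arbitrarily small cells. List all cells whose closure contains $x$ as $V_1,V_2,\dots$, and put $\mathcal F_j=\{V_1,\dots,V_j\}$. Then $x\in M(\mathcal F_j,j)$. Hence there are cells $U_j$ such that
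\begin{equation}\label{eq:cells}
x\in\overline{U_j},\qquad\diam U_j<\varepsilon_j,\qquad\rho\big(U_j,\pi^{-1}(\overline{V_m})\big)=0\quad\text{for all }m\le j.
\end{equation}
Pick $z_j\in U_j$, so that $|z_j-x|\to0$. By Lemma \ref{lma:equivalence}, it is enough to show that $(z_j)$ is $\rho$-totally bounded. Fix $k$ and consider two cases.

(1) Suppose that $x\notin D_{\varepsilon_k}$. Then $\rho(U_i,U_j)\le\varepsilon_k$ for all $i,j\ge k$. Thus $\{z_j:j\ge k\}$ has $\rho$-diameter at most $3\varepsilon_k$.

(2) Suppose that $x\in D_{\varepsilon_k}$. Then $x\in P_{\varepsilon_k}$, so some $V_m$ is $\varepsilon_k$-good. By \eqref{eq:cells}, every $z_j$ with $j\ge\max(k,m)$ lies within $\rho$-distance $\varepsilon_k$ of $\pi^{-1}(\overline{V_m})$. These points are therefore covered by two sets of $\rho$-diameter at most $11\varepsilon_k$.

In both cases the whole sequence is covered by finitely many sets of $\rho$-diameter at most $11\varepsilon_k$. Since $k$ was arbitrary, Claim 2 follows.

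\medskip
By the two claims, $\Acc(\Omega)$ is the union of $A^*$ and a countable set. Hence it is $F_{\sigma\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
By (i), we may assume that $\Omega$ has infinitely many components $\Omega_1,\Omega_2,\dots$. Put $A=\Acc(\Omega)$ and $A_i=\Acc(\Omega_i)$. Then $A=\bigcup_iA_i$, and each $A_i$ is $F_{\sigma\delta}$.

It suffices to cover $A$ by countably many $G_\delta$ sets $G_n$ for which $A\cap G_n$ is $F_{\sigma\delta}$. Indeed, we then have
\[
A=\bigcap_n\big((\R^2\setminus G_n)\cup(A\cap G_n)\big)\ \setminus\ \bigcap_n(\R^2\setminus G_n),
\]
and both intersections are $F_{\sigma\delta}$. We use sets of two kinds.

The sets of the first kind are
\[
G=\R^2\setminus\bigcup_{i>m}\partial\Omega_i,\qquad m\ge1.
\]
For these, $A\cap G=(A_1\cup\dots\cup A_m)\cap G$ is $F_{\sigma\delta}$. They cover all points that lie on only finitely many of the boundaries $\partial\Omega_i$.

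For the second kind, let
\[
H_l=\R^2\setminus\bigcup\{\overline V:V\text{ is a cell and }\overline V\cap A_l=\emptyset\}.
\]
This is a $G_\delta$ set containing $A_l$. The remaining points of $A$ are thus covered by the sets
\[
G=H_l\cap\partial\Omega_a\cap\partial\Omega_b\cap\partial\Omega_c,\qquad l\ge1,\quad a<b<c.
\]
Fix such a set $G$, and let $x\in(A\cap G)\setminus A_l$. Then $x\in A_i$ for some $i\ne l$. Choose $j\in\{a,b,c\}\setminus\{i,l\}$, so that $x\in\partial\Omega_j\cap A_i$. There are arbitrarily small cells $V\subset\Omega_i$ with $x\in\overline V$. Each continuum $\overline V$ is disjoint from $\Omega_j$, and it meets $A_l$ because $x\in H_l$. Hence $x$ is exceptional for $(\Omega_j,\Omega_i,\Omega_l)$.

By Lemma \ref{lma:three}, there are only countably many such points $x$. Therefore $A\cap G$ is the union of $A_l\cap G$ and a countable set, and so it is $F_{\sigma\delta}$.
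\end{proof}

\section{Sharpness of the upper bound}\label{sec:sharpness}

We now prove Theorem \ref{thm:sharp}. The domain will be a tree of corridors whose infinite branches tend to the points of $S$. For the second statement we close some of the doors between the corridors.

We first encode $S$ and $S'$ by a tree of compact sets. Let $\N=\{0,1,2,\dots\}$. For a finite sequence $s$ of elements of $\N$, we write $|s|$ for its length and $sn$ for its extension by $n$. For $\xi\in\N^\N$, we write $\xi|k$ for its initial segment of length $k$.

\begin{lemma}\label{lma:scheme}
There are compact, possibly empty, sets $F_s$ with $F_\emptyset=\Cantor$ such that the following hold.
\begin{enumerate}[\rm(1)]
\item For each $s$, the sets $F_{sn}$, $n\in\N$, are pairwise disjoint subsets of $F_s$.
\item A point $x$ lies in $S$ if and only if $x\in\bigcap_kF_{\xi|k}$ for some $\xi\in\N^\N$.
\item For $x$ and $\xi$ as in {\rm(2)}, we have $x\in S'$ if and only if $\xi$ has infinitely many even entries.
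\end{enumerate}
\end{lemma}

\begin{proof}
Every $F_\sigma$ subset of $\Cantor$ is a countable disjoint union of compact sets. Indeed, it is a countable disjoint union of differences $K\setminus K'$ of compact sets. Each such difference is open in the zero-dimensional compact space $K$, and hence is a countable disjoint union of clopen subsets of $K$.

Write $S=\bigcap_{k\in\N}S_k$, where the sets $S_k\subset\Cantor$ are $F_\sigma$. Write $S'=\bigcap_{c\in\N}\bigcup_{k\in\N}S'_{c,k}$, where the sets $S'_{c,k}$ are compact and increase with $k$. Suppose that $F_s$ has been defined. Let $k=|s|$, and let $c$ be the number of even entries of $s$. Choose pairwise disjoint compact sets $F_{sn}$ with
\[
\bigcup_{n\text{ even}}F_{sn}=F_s\cap S_k\cap S'_{c,k},\qquad
\bigcup_{n\text{ odd}}F_{sn}=(F_s\cap S_k)\setminus S'_{c,k}.
\]
Then (1) and (2) hold.

Let $x$ and $\xi$ be as in (2). If $\xi$ has infinitely many even entries, then for each $c$ its even entry number $c+1$ shows that $x\in\bigcup_kS'_{c,k}$. Hence $x\in S'$. If $\xi$ has exactly $c$ even entries, then $x\notin S'_{c,k}$ for all large $k$, and so $x\notin S'$.
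\end{proof}

By a \emph{polygon} we mean a closed Jordan region with polygonal boundary. If $I$ is a segment, then $I^\circ$ denotes $I$ without its endpoints. Two polygons that meet exactly in a segment have a polygon as their union. If a polygon $Q\subset R$ meets the boundary of the polygon $R$ exactly in a segment, then $\overline{R\setminus Q}$ is a polygon.

A \emph{configuration} is a finite rooted tree in which each node $t$ carries a nonempty compact set $E_t\subset\Cantor$ and two polygons, the \emph{corridor} $Q_t$ and the \emph{region} $R_t$. We require the following.
\begin{enumerate}[(C1)]
\item $E_t\subset\inte R_t$, and $Q_t\cup\partial R_t$ is disjoint from $\Cantor$.
\item $Q_t\cap R_t$ is a segment $J_t$.
\item If $u$ is a child of $t$, then $E_u\subset E_t$. The polygon $Q_u\cup R_u$ lies in $R_t$ and meets $\partial R_t$ exactly in a segment $I_u\subset J_t^\circ\setminus R_u$, which we call the \emph{door} of $u$.
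\item The polygons $Q_u\cup R_u$ of different children of $t$ are disjoint.
\end{enumerate}
The \emph{free part} of $R_t$ is
\[
O_t=\inte R_t\setminus\bigcup_{u\text{ child of }t}(Q_u\cup R_u).
\]
By (C3) and (C4), it is the interior of a polygon.

We need one elementary operation. Let $Z\subset O_t\cap\Cantor$ be compact. Using slightly enlarged construction intervals of $\Cantor$ of a high generation, we can cover $Z$ by finitely many pairwise disjoint closed squares in $O_t$. They may be taken arbitrarily small, each meeting $Z$, and with boundaries disjoint from $\Cantor$. Removing these squares and $\Cantor$ from $O_t$ leaves a connected open set.

Hence a given square can be joined by a polygonal arc through this open set to a point of $\partial R_t$ outside the doors. We may choose this point either in $J_t^\circ$ or in $\partial R_t\setminus J_t$. Thickening the arc gives a polygon, which we call a \emph{strip}. It is disjoint from $\Cantor$ and from the other squares, it meets the given square and $\partial R_t$ in one segment each, and the rest of it lies in $O_t$. After the square and its strip are removed from $O_t$, what remains is again the interior of a polygon. So we can treat the squares one after another and obtain pairwise disjoint strips for all of them.

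\begin{lemma}\label{lma:shrink}
Let $t$ be a node of a configuration, and let $Z\subset\Cantor\setminus E_t$ be compact. The regions of $t$ and of its descendants can be replaced by smaller ones so that we obtain a configuration with $R_t\cap Z=\emptyset$. All corridors and all segments $J_u$ and $I_u$ remain unchanged.
\end{lemma}

\begin{proof}
We use induction on the number of descendants of $t$. Every child $u$ of $t$ satisfies $Z\cap E_u=\emptyset$, so we may assume that the regions of the children already miss $Z$. By (C1), the compact set $Z\cap R_t$ then lies in $O_t$.

Cover it by squares as above, so small that they miss $E_t$. Join the squares by strips to $\partial R_t\setminus J_t$. Replace $R_t$ by the closure of what is left after the squares and strips are removed. The result is a polygon that misses $Z$, and (C1)--(C4) still hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
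Let the sets $F_s$ be given by Lemma \ref{lma:scheme}. We build a sequence of configurations. Each node $t$ also receives a label $s(t)$, which is a finite sequence whose length is the depth of $t$ and for which $E_t\subset F_{s(t)}$. Once a node has been created, only its region may change, and the region can only decrease.

\medskip
\noindent\textsc{Initial step}: The root $o$ has the empty label, and
\[
E_o=\Cantor,\qquad R_o=[-1,2]\times[-1,1],\qquad Q_o=[-1,2]\times[1,2].
\]

\medskip
\noindent\textsc{Induction step}: At each step we treat one pair $(t,n)$, where $t$ is an existing node and $n\in\N$. Each step creates finitely many nodes, so the steps can be ordered in such a way that every pair is treated exactly once.

First apply Lemma \ref{lma:shrink} to $t$ and the set $\{x\in\Cantor:\dist(x,E_t)\ge2^{-n}\}$. Next let $Z=E_t\cap F_{s(t)n}$. The existing children $u$ of $t$ have labels $s(t)m$ with $m\ne n$, so their sets $E_u$ miss $Z$. By Lemma \ref{lma:shrink}, we can make their regions miss $Z$ as well. Then $Z\subset O_t$.

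Cover $Z$ by squares of diameter less than $2^{-|s(t)|-1}$ as above, and join them by strips to $J_t^\circ$. For each square we add a child $u$ of $t$. Its region $R_u$ is the square, its corridor $Q_u$ is the strip, and
\[
E_u=Z\cap R_u,\qquad s(u)=s(t)n.
\]
If $Z$ is empty, no child is added. In either case we again have a configuration.

\medskip
Consider the tree of all nodes ever created. Let $R_t^\infty$ be the intersection of all successive regions of $t$. It is a compact set that contains the corridors of all proper descendants of $t$. By construction,
\begin{equation}\label{eq:limit}
R_t^\infty\cap\Cantor=E_t,\qquad\text{and}\qquad\diam R_t^\infty\le2^{-|s(t)|}\quad\text{for }t\ne o.
\end{equation}
By (C2)--(C4), two different corridors meet only if one node is a child of the other, and then they meet exactly in the door of the child. Define
\[
\Omega=\bigcup_t\inte Q_t\ \cup\ \bigcup_{t\ne o}I_t^\circ .
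\]
The corridors of each configuration form a polygon, and $\Omega$ is the increasing union of the interiors of these polygons. Thus $\Omega$ is a bounded simply connected domain. It is disjoint from $\Cantor$.

For a node $t$, let $\Omega_t$ be the union of $\inte Q_t$ and of the sets $I_u^\circ\cup\inte Q_u$ over all proper descendants $u$ of $t$. These sets are open, $\Omega_o=\Omega$, and
\begin{equation}\label{eq:split}
\Omega_t\setminus Q_t=\bigcup_{u\text{ child of }t}\Omega_u\subset R_t^\infty,
\end{equation}
where the union is disjoint. For $t\ne o$, the set $\Omega_t$ is a component of $\Omega\setminus I_t$.

\medskip
\noindent\textsc{Claim 1}: $\Acc(\Omega)\cap\Cantor=S$.

Let $x\in S$, and let $\xi$ be as in Lemma \ref{lma:scheme}. The construction gives a branch $o=t_0,t_1,\dots$ with $s(t_k)=\xi|k$ and $x\in E_{t_k}$ for all $k$. Take a path in $\Omega$ that runs through $Q_{t_0},Q_{t_1},\dots$ in turn. Since $Q_{t_{k+1}}\subset R_{t_k}^\infty$, the path tends to $x$ by \eqref{eq:limit}. As $x\notin\Omega$, we get $x\in\Acc(\Omega)$.

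Conversely, let a path $\gamma$ in $\Omega$ tend to $x\in\Cantor$. Suppose that a tail of $\gamma$ lies in $\Omega_t$. The corridor $Q_t$ is compact and does not contain $x$, so a shorter tail lies in $\Omega_t\setminus Q_t$. By \eqref{eq:split} and connectedness, this tail lies in $\Omega_u$ for one child $u$ of $t$. Moreover, $x\in R_t^\infty\cap\Cantor=E_t$. Starting from the root, we obtain a branch $(t_k)$ with $x\in E_{t_k}\subset F_{s(t_k)}$ for all $k$. Hence $x\in S$. This proves Claim 1 and statement (i).

\medskip
Call the door $I_t$ \emph{closed} if the last entry of $s(t)$ is even. Let $\Omega'$ be the open set obtained from $\Omega$ by removing all closed doors.

\medskip
\noindent\textsc{Claim 2}: $\Acc(\Omega')\cap\Cantor=S\setminus S'$.

If $x\in S\setminus S'$, then by Lemma \ref{lma:scheme} only finitely many doors on its branch are closed. A tail of the path from Claim 1 therefore lies in $\Omega'$, and so $x\in\Acc(\Omega')$.

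Conversely, let a path $\gamma$ in $\Omega'$ tend to $x\in\Cantor$. Then $x\in S$. Let $(t_k)$ be the branch found for $\gamma$ in Claim 1. For all large $k$ we have $\gamma(0)\notin\Omega_{t_k}$, while a tail of $\gamma$ lies in $\Omega_{t_k}$. Thus $\gamma$ meets $I_{t_k}$, and this door is not closed. Lemma \ref{lma:scheme} gives $x\notin S'$.

\medskip
Finally, let $D$ be a closed disk with $\overline\Omega\cup\Cantor$ in its interior, and put $F=D\setminus\Omega'$. Each component of $\Omega'$ is an increasing union of interiors of polygons. Hence all components of the complement of $F$ in the Riemann sphere are simply connected, and so $F$ is a continuum. It contains $\Cantor$, and
\[
\Acc(\R^2\setminus F)=\partial D\cup\Acc(\Omega').
\]
Statement (ii) now follows from Claim 2.
\end{proof}

\end{document}
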